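\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\psin}[1]{\psi^{[#1]}}
\newcommand{\psip}[1]{\psi^{\langle #1\rangle}}

\title{Optimal-order error bounds on time-splitting methods for the logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known error bounds on time-splitting methods for the logarithmic Schr\"odinger equation are of order $1/2$ in the time step $\tau$, although computations show first order. We close this gap up to a logarithmic factor. For the unfiltered Lie--Trotter and Strang splittings, we prove an $L^2$-error bound $O(\tau|\ln\tau|^2)$ for all $H^2$ data on the torus, and for $H^2$ data with a finite moment of some positive order on the whole space. The bound holds in every dimension, with no nonresonance condition on $\tau$ and no assumption on the zeros of the solution. With a Fourier spectral discretization of mesh size $h$, the error is $O(\tau|\ln\tau|^2+h^2|\ln h|)$ without a CFL condition. For periodic $H^s$ data with $0<s\le2$ we obtain the order $s/2$, and we prove that this order is sharp. The argument also gives an unconditional $O(\tau)$ bound for the nonlinearity $|\psi|^{2\sigma}\psi$ with arbitrarily small $\sigma>0$. Low frequencies are treated by trading two space derivatives for one time derivative. The resonant high frequencies are controlled by an orthogonality estimate for the waves generated at the zeros of the solution.
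\end{abstract}

\section{Introduction}
This paper concerns the logarithmic Schr\"odinger equation (LogSE)
\begin{equation}\label{LogSE}
\left\{
\begin{aligned}
&i\partial_t\psi=-\Delta\psi+\lambda g(\psi), && x\in\Omega,\ t>0,\\
&\psi(x,0)=\psi_0(x), && x\in\Omega,
\end{aligned}
\right.
\qquad g(z):=z\ln|z|^2,\quad g(0):=0.
\end{equation}
Here $\lambda\in\R\setminus\{0\}$, and $\Omega$ is the torus $\T^d=(\R/2\pi\Z)^d$ or the whole space $\R^d$, with $d\ge1$. The equation was proposed as a model of nonlinear wave mechanics \cite{BM76}, and it is used in optics, nuclear physics and the theory of superfluids. The function $g$ is not Lipschitz continuous at the origin. Nevertheless, the inequality of Cazenave and Haraux \cite{CH80},
\begin{equation}\label{eq:CH}
\big|\operatorname{Im}\big[(g(z)-g(y))\overline{(z-y)}\big]\big|\le2|z-y|^2,\qquad z,y\in\C,
\end{equation}
leads to a global flow that is Lipschitz in $L^2$ \cite{CHO24}, and this flow preserves $H^2$-regularity \cite{CG18,BCST19a}.

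Time splitting is a natural discretization of \eqref{LogSE}. Both subproblems can be solved exactly, and the resulting schemes are explicit, conserve mass and are unconditionally stable in $L^2$. Their order of convergence has remained open. Bao, Carles, Su and Tang \cite{BCST19b,BCST22} proved order $1/2$ in $L^2$, up to a logarithm, for regularized Lie--Trotter schemes. Zhang and Wang \cite{ZW24} treated the unregularized scheme and obtained order $s/2$ in time and $s$ in space, up to a logarithm, for bounded $H^s$-solutions with $0<s\le1$. As noted in \cite{BMWlog}, the reduction to order $1/2$ for $H^2$-solutions is not seen in computations. Assuming a smoother solution does not repair the classical analysis. That analysis needs $g(\psi)\in H^2$, whereas $x\ln x^2$ is not even in $H^{3/2}_{\rm loc}(\R)$.

Better bounds are known for exponential wave integrators (EWIs). Bao and Wang \cite{BW} showed that the first-order EWI converges at the optimal order for $H^2$-solutions with bounded potentials and locally Lipschitz nonlinearities. Their key observation is that one only needs a time derivative of the nonlinear term, and not its Laplacian. This is a discrete counterpart of an idea of Kato \cite{Kato}. For the LogSE, Bao, Ma and Wang \cite{BMWlog} proved the bound $O(\tau|\ln\tau|^2+h^2|\ln h|)$ for an EWI Fourier spectral method. They need the CFL condition $\tau|\ln\tau|\lesssim h^2/|\ln h|$, and their experiments indicate that such a condition is necessary for that scheme. A similar gap exists for the Lie--Trotter splitting with the nonlinearity $|\psi|^{2\sigma}\psi$, $0<\sigma<1/2$. The known temporal order is $1/2+\sigma$ \cite{BWsemi}, and first order is known under the condition $\tau\lesssim h^2$ \cite{BMWsplit}.

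We carry the idea of \cite{BW} over to splitting methods for the LogSE, with no restriction on the frequencies that are present. The results are the following.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $H^2$ data, with a mild decay condition if $\Omega=\R^d$, the Lie--Trotter and Strang splittings have $L^2$-error $O(\tau|\ln\tau|^2)$ in every dimension (Theorem \ref{thm:semi}).
\item For data in $H^s(\T^d)$ with $0<s\le2$, the error is $O(\tau^{s/2}|\ln\tau|^s)$ (Corollary \ref{cor:Hs}). The exponent $s/2$ is optimal, also for the Strang splitting (Proposition \ref{prop:sharp}).
\item With no relation between $\tau$ and $h$, the Fourier spectral discretization has error $O(\tau|\ln\tau|^2+h^2|\ln h|)$. For $d\le3$, the pseudospectral discretization has error $O(\tau|\ln\tau|^2+h^{3/2}|\ln h|^2)$ (Theorem \ref{thm:full}).
\item For the nonlinearity $|\psi|^{2\sigma}\psi$ with $0<\sigma\le1/2$ and $d\le3$, the Lie--Trotter splitting has error $O(\tau)$ (Theorem \ref{thm:power}).
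\end{enumerate}

Let us describe the mechanism. The splitting error is governed by the error of the rectangle rule in Duhamel's formula. For frequencies $|\xi|\le2\tau^{-1/2}$, we compare this rule with the EWI and sum by parts in time, as in \cite{BCF,BMWsplit}. Higher frequencies include the resonant ones, where $\tau|\xi|^2\in2\pi\Z$ and summation by parts fails. A CFL condition serves to remove them. Estimating them by the spatial regularity of $g(\psi)$ alone would give order $3/4$.

To gain the remaining quarter, we write $g(\psi)$ as a superposition of the functions $v\ln|v|$ with $v=\operatorname{Re}(e^{-i\theta}\psi)$. Up to a harmless remainder, the high frequencies of $v\ln|v|$ lie in a thin layer around $\{v=0\}$ and point in the direction normal to it. The time derivative of $\psi$ controls the speed of this layer. A Schr\"odinger wave generated in the layer therefore leaves it transversally, and waves generated at nearby time steps are almost orthogonal, whether or not the step is resonant. A stopping-time argument makes this precise for an arbitrary $H^2$ function, whose zero set need not be a hypersurface.

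This orthogonality estimate (Proposition \ref{prop:layer}) is the main new ingredient. It draws on several classical ideas. The exponent $3/2$ for rough functions of a real Sobolev function is due to Bourdaud and Meyer \cite{BM91} and Oswald \cite{Oswald}. Pineau and Taylor \cite{PT} brought it, together with piecewise affine approximation, into the well-posedness theory of Schr\"odinger equations with rough power nonlinearities. We also use plane wave decompositions \cite{John}, affine approximation across scales in the spirit of \cite{Dorronsoro}, and the transversality that underlies local smoothing estimates \cite{KPV}.

Section \ref{sec:methods} defines the schemes. The semi-discretization is analyzed in Section \ref{sec:semi} and the full discretizations in Section \ref{sec:full}. Section \ref{sec:sharp} proves the lower bound, and Section \ref{sec:concl} concludes. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $m(D)$ for the Fourier multiplier with symbol $m(\xi)$. Functions and sets on $\T^d$ are identified with periodic ones on $\R^d$. We write $A\lesssim B$ if $A\le CB$, where $C$ is independent of $\tau$, $h$, the time index and the auxiliary parameters $r,\rho,R,J,\eps$ introduced below.

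\section{The time-splitting Fourier spectral methods}\label{sec:methods}
Fix $0<\alpha\le1$. Let $L^2_\alpha(\R^d)$ be the space with norm $\|(1+|x|^2)^{\alpha/2}v\|$, and put $L^2_\alpha(\T^d)=L^2(\T^d)$. We use two known facts about \eqref{LogSE}.
\begin{itemize}[leftmargin=*]
\item If $\psi_0\in H^2\cap L^2_\alpha$, there is a unique global solution $\psi\in L^\infty_{\rm loc}(\R;H^2\cap L^2_\alpha)$; see \cite[Theorem 2.2]{BCST19a} and \cite{CG18}.
\item The solution map extends uniquely to $L^2(\Omega)$, and any two solutions satisfy
\begin{equation}\label{eq:flow}
\|\psi(t)-\tilde\psi(t)\|\le e^{2|\lambda t|}\|\psi(0)-\tilde\psi(0)\|;
\end{equation}
see \cite[Theorem 1.1]{CHO24}.
\end{itemize}

\subsection{Semi-discretization in time by splitting}
Let $0<\tau\le1/9$ and $t_n=n\tau$. The flow of the equation $i\dot z=\lambda g(z)$ is
\[
\Phi^t(z)=z\,e^{-i\lambda t\ln|z|^2},\qquad \Phi^t(0)=0 .
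\]
It acts pointwise on functions. The Lie--Trotter splitting is
\begin{equation}\label{LT}
\psin{n+1}=\mathcal S^\tau(\psin{n}):=e^{i\tau\Delta}\Phi^\tau(\psin{n}),\qquad \psin{0}=\psi_0 .
\end{equation}
We also consider the opposite ordering and the two Strang splittings, whose one-step maps are
\begin{equation}\label{variants}
\Phi^\tau\circ e^{i\tau\Delta},\qquad
\Phi^{\tau/2}\circ e^{i\tau\Delta}\circ\Phi^{\tau/2},\qquad
e^{i\tau\Delta/2}\circ\Phi^\tau\circ e^{i\tau\Delta/2}.
\end{equation}

\subsection{Full discretization by the Fourier spectral and pseudospectral methods}
Let $\Omega=\T^d$, and let $N$ be even with $h=2\pi/N\le1/3$. Denote by $X_N$ the span of the functions $e^{il\cdot x}$ with $l\in\{-N/2,\dots,N/2-1\}^d$. Let $P_N$ be the $L^2$-projection onto $X_N$, and let $I_N$ be the interpolation operator onto $X_N$ at the points of $h\Z^d$. The time-splitting Fourier spectral method is
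\begin{equation}\label{TSFS}
\psi^{n+1}=e^{i\tau\Delta}P_N\Phi^\tau(\psi^n),\qquad\psi^0=P_N\psi_0 .
\end{equation}
The pseudospectral method, which needs two FFTs per step, is
\begin{equation}\label{TSFP}
\psip{n+1}=e^{i\tau\Delta}I_N\Phi^\tau(\psip{n}),\qquad\psip{0}=I_N\psi_0 .
\end{equation}

\section{Optimal-order error bounds for the semi-discretization \eqref{LT}}\label{sec:semi}

\subsection{Main results}
Fix $T>0$. For $\psi_0\in H^2\cap L^2_\alpha$, put
\[
M:=\|\psi\|_{L^\infty([0,T];H^2\cap L^2_\alpha)}<\infty .
\]

\begin{theorem}\label{thm:semi}
Let $d\ge1$, $\Omega\in\{\T^d,\R^d\}$ and $\psi_0\in H^2(\Omega)\cap L^2_\alpha(\Omega)$. Let $\psin{n}$ be computed by \eqref{LT} or by one of the schemes \eqref{variants}. Then, for every $0<\tau\le1/9$,
\begin{equation}\label{eq:semi}
\|\psi(t_n)-\psin{n}\|\le C\tau|\ln\tau|^2,\qquad 0\le n\le T/\tau,
\end{equation}
where $C$ depends only on $M,T,\lambda,d,\alpha$.
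\end{theorem}

\begin{corollary}\label{cor:Hs}
Let $0<s\le2$ and $\psi_0\in H^s(\T^d)$. For the same four schemes and $0<\tau\le1/9$,
\[
\|\psi(t_n)-\psin{n}\|\le C(T,\lambda,d)\,\tau^{s/2}|\ln\tau|^s\,\|\psi_0\|_{H^s},\qquad 0\le n\le T/\tau .
\]
\end{corollary}

\begin{theorem}\label{thm:power}
Let $d\le3$, $\Omega\in\{\T^d,\R^d\}$ and $0<\sigma\le1/2$. Replace $g(z)$ by $|z|^{2\sigma}z$ in \eqref{LogSE}, and $\Phi^t(z)$ by $ze^{-i\lambda t|z|^{2\sigma}}$ in \eqref{LT}. If the solution belongs to $C([0,T];H^2)\cap C^1([0,T];L^2)$, then, for every $0<\tau\le1/9$,
\[
\|\psi(t_n)-\psin{n}\|\lesssim\tau,\qquad 0\le n\le T/\tau .
\]
\end{theorem}

\begin{remark}
The schemes of \cite{BCST19b} use $\ln(\eps+|z|)^2$ in place of $\ln|z|^2$. This changes $\Phi^\tau(z)$ by at most $2|\lambda|\tau\eps$. By \eqref{eq:lip} below and Theorem \ref{thm:semi}, these regularized schemes approximate the solution of \eqref{LogSE} on $\T^d$ with error $O(\tau|\ln\tau|^2+\eps)$.
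\end{remark}

Until the end of the proof of Theorem \ref{thm:semi}, its assumptions are in force, and implicit constants may depend on $M,T,\lambda,d,\alpha$.

\subsection{Estimates for the nonlinearity and stability}
By the Sobolev and H\"older inequalities, we can fix $\delta\in(0,1/2]$ such that $H^1\cap L^2_\alpha\hookrightarrow L^{2-2\delta}\cap L^{2+2\delta}$. Then
\[
[v]:=\big\||v|^{1-\delta}+|v|^{1+\delta}\big\|
\]
is bounded on bounded subsets of $H^1\cap L^2_\alpha$. In particular $g(\psi)$ is bounded in $L^2$, and so is $\partial_t\psi$ by the equation. Thus $\psi$ is Lipschitz from $[0,T]$ to $L^2$, and by weak compactness the bound $M$ holds at every time. Put
\[
f(t):=\lambda g(\psi(t)),\qquad f_k:=f(t_k).
\]
Since $|z|(\ln|z|^2)^2\lesssim|z|^{1-\delta}+|z|^{1+\delta}$, we have
\begin{equation}\label{eq:taylorPhi}
\|\Phi^\tau(\psi(t_n))-\psi(t_n)+i\tau f_n\|\lesssim\tau^2 .
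\end{equation}
For $0<\eps\le1/e$, set $\omega_\eps(z)=0$ if $\eps\le|z|\le1/\eps$, and $\omega_\eps(z)=|g(z)|$ otherwise. Then
\begin{equation}\label{eq:omega}
\omega_\eps(z)\lesssim\eps^{\delta/2}\big(|z|^{1-\delta}+|z|^{1+\delta}\big).
\end{equation}

The first two estimates of the next lemma are standard; compare \cite{BCST19b,ZW24}. The third allows us to subtract a corrector $E$ from the error. Only the corrector is multiplied by a logarithm.

\begin{lemma}\label{lem:point}
For $z,y,E\in\C$, $t\in\R$ and $0<\eps\le1/e$, we have
\begin{align}
|\Phi^t(z)-\Phi^t(y)|&\le(1+2|\lambda t|)|z-y|,\label{eq:lip}\\
|g(z)-g(y)|&\le4|\ln\eps||z-y|+2\omega_\eps(z)+2\omega_\eps(y),\label{eq:loglip}\\
|\Phi^\tau(z)-\Phi^\tau(y)-E|&\le(1+2|\lambda|\tau)|z-y-E|
+4|\lambda|\tau\big(|\ln\eps||E|+\omega_\eps(z)+\omega_\eps(y)\big).\label{eq:stab}
\end{align}
\end{lemma}

\begin{proof}
By symmetry, assume $|y|\le|z|=:m$ and $m>0$. Since $|y|\ln(m/|y|)\le|z-y|$,
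\begin{align*}
\big|g(z)-g(y)-(z-y)\ln m^2\big|&\le2|z-y|,\\
\big|\Phi^t(z)-\Phi^t(y)-e^{-i\lambda t\ln m^2}(z-y)\big|&\le2|\lambda t||z-y| .
\end{align*}
This proves \eqref{eq:lip}. If $\eps\le m\le1/\eps$, it also proves \eqref{eq:loglip}, and \eqref{eq:stab} follows by writing $z-y=(z-y-E)+E$.

For the other values of $m$ we have $|g(z)|+|g(y)|\le2\omega_\eps(z)+2\omega_\eps(y)$, because $|g(y)|\le|g(z)|$ when $m\ge e$. This gives \eqref{eq:loglip}. It also gives \eqref{eq:stab}, since $|\Phi^\tau(z)-z|\le\tau|\lambda||g(z)|$.
\end{proof}

Taking $\eps=\tau^{2/\delta}$ in \eqref{eq:omega} and \eqref{eq:loglip}, we obtain the time regularity of the nonlinear term:
\begin{equation}\label{eq:ftime}
\|f(t)\|\lesssim1,\qquad\|f(t)-f(t')\|\lesssim\tau|\ln\tau|\quad\text{for }t,t'\in[0,T],\ |t-t'|\le\tau .
\end{equation}

\begin{lemma}\label{lem:H1}
The solution of \eqref{LT} satisfies $[\psin{n}]\lesssim1$ for $0\le n\le T/\tau$.
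\end{lemma}

\begin{proof}
The scheme commutes with translations. Hence \eqref{eq:lip} gives
\[
\|\psin{n}(\cdot+y)-\psin{n}\|\le e^{2|\lambda|T}|y|\|\nabla\psi_0\|,\qquad y\in\R^d .
\]
Since mass is conserved, $\psin{n}$ is bounded in $H^1$, and so is $\Phi^\tau(\psin{n})$. On $\R^d$ we also use $|\Phi^\tau(v)|=|v|$ and the weighted energy estimate $\|e^{i\tau\Delta}v\|_{L^2_\alpha}\le\|v\|_{L^2_\alpha}+2\tau\|\nabla v\|$. They show that $\psin{n}$ is bounded in $L^2_\alpha$.
\end{proof}

\subsection{Orthogonality of the waves generated near a zero set}\label{sec:layer}
Fix a unit vector $\mathbf e\in\R^d$ and define the double cones
\[
\Gamma(c):=\Big\{\xi\in\R^d\setminus\{0\}:\ \min_\pm\big|\xi/|\xi|\pm\mathbf e\big|\le c\Big\}.
\]
Let $\tilde\chi$ be a smooth real function supported in $\{1/2\le|\xi|\le5\}\cap\Gamma(1/50)$. Let $\zeta\ge0$ be a smooth even function with integral one, supported in the unit ball. We write $\zeta_\rho=\rho^{-d}\zeta(\cdot/\rho)$ and $v^\rho=\zeta_\rho*v$.

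Let $0<r\le\sqrt\tau$ and $(n-1)\tau\le T$. We consider \emph{real} functions $v_0,\dots,v_{n-1}$ on $\Omega$ with
\begin{equation}\label{eq:vk}
\|v_k\|_{H^2}\lesssim1,\qquad\|v_{k+1}-v_k\|\lesssim\tau .
\end{equation}
Their values and slopes at scale $r$ are denoted by
\[
a_k:=v_k^r,\qquad p_k:=\nabla v_k^r .
\]

\begin{proposition}[layer estimate]\label{prop:layer}
Let $G_0,\dots,G_{n-1}$ be measurable functions on $\Omega$ such that
\begin{equation}\label{eq:Gbound}
G_k=0\ \text{ where }p_k\notin\Gamma(1/100),\qquad
|G_k|\lesssim r|p_k|\Big(1+\frac{|a_k|}{r|p_k|}\Big)^{-d-4}\ \text{ elsewhere}.
\end{equation}
Then
\begin{equation}\label{eq:layer}
\|G_k\|\lesssim r^{3/2},\qquad
\Big\|\tau\sum_{k=0}^{n-1}e^{-it_k\Delta}\tilde\chi(rD)G_k\Big\|\lesssim r\sqrt\tau\,|\ln r| .
\end{equation}
\end{proposition}

For $r=\sqrt\tau$, the first bound and the triangle inequality give only $\tau^{3/4}$ for the sum. To prove the second bound, we sort the points $z=(k,x)\in\{0,\dots,n-1\}\times\R^d$ by the largest scale on which the slope of $v_k$ is nearly constant around $x$.

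Let $\mathcal D=\{r,2r,4r,\dots\}$. For $\rho\in\mathcal D$, define
\[
A_\rho(z):=\frac1{|B(x,2\rho)|}\int_{B(x,2\rho)}\big(|\nabla v_k|+|\nabla^2v_k|\big)\rmd y,
\qquad S_\rho(z):=\sum_{\rho'\in\mathcal D,\ \rho'\le\rho}\rho'A_{\rho'}(z).
\]
The kernel $\zeta_\rho-\zeta_{\rho/2}$ annihilates affine functions. Poincar\'e's inequality therefore gives
\[
|v_k^\rho(x)-v_k^{\rho/2}(x)|\le C_d\rho^2A_\rho(z),\qquad|\nabla v_k^\rho(x)-\nabla v_k^{\rho/2}(x)|\le C_d\rho A_\rho(z).
\]
Here and below, $C_d$ denotes constants that depend only on $d$ and $\zeta$. Summing over scales, and estimating $\nabla^2v_k^\rho$ directly, we get
\begin{equation}\label{eq:scales}
\begin{gathered}
|v_k^\rho(x)-a_k(x)|\le C_d\rho S_\rho(z),\qquad|\nabla v_k^\rho(x)-p_k(x)|\le C_dS_\rho(z),\\
\sup_{B(x,\rho)}|\nabla^2v_k^\rho|\le C_dA_\rho(z).
\end{gathered}
\end{equation}
The variation in time is measured by
\[
V(z):=\max_{k'\ne k}\frac{\mathcal M(v_{k'}-v_k)(x)}{|t_{k'}-t_k|},
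\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator, and $V=0$ if $n=1$. Each quotient is at most the average of $\tau^{-1}\mathcal M(v_{j+1}-v_j)(x)$ over $\min(k,k')\le j<\max(k,k')$. The maximal theorems on $\Z$ and on $\Omega$, together with \eqref{eq:vk}, give
\begin{equation}\label{eq:V}
\tau\sum_{k=0}^{n-1}\|V(k,\cdot)\|^2\lesssim1 .
\end{equation}

Let $\eta>0$ be a small constant, depending only on $d$ and $\zeta$. The exceptional set is
\[
Z_0:=\{z:\ \eta|p_k(x)|<r\max(V(z),A_r(z))\}.
\]
For $R\in\mathcal D$ with $R<1$ and $J\in\{1,2,4,\dots\}$, let $Z(R,J)$ be the set of points $z\notin Z_0$ such that
\[
p_k(x)\in\Gamma(1/100),\qquad S_R(z)\le\eta|p_k(x)|<S_{2R}(z),\qquad|a_k(x)|\le Jr|p_k(x)| .
\]
These sets cover all points $z\notin Z_0$ with $p_k(x)\in\Gamma(1/100)$. Indeed, at such a point $S_r(z)\le\eta|p_k(x)|$. On the other hand, for $\rho\ge1$, \eqref{eq:scales} and $|\nabla v_k^\rho(x)|\le C_dA_\rho(z)$ give $0<|p_k(x)|\le C_dS_\rho(z)$. Hence $\eta|p_k(x)|<S_\rho(z)$ for $\rho\ge1$, if $\eta$ is small.

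The next lemma says that a fast path in a direction close to $\pm\mathbf e$ meets $Z(R,J)$ essentially once within distance $R$.

\begin{lemma}\label{lem:sep}
Let $z=(k,x)$ and $z'=(k',x')$ belong to $Z(R,J)$, and suppose that
\[
x'-x\in\Gamma(1/2),\qquad|x'-x|\le R,\qquad|t_{k'}-t_k|\le4r|x'-x| .
\]
If $\eta$ is small enough, then $|x'-x|\le4Jr$.
\end{lemma}

\begin{proof}
Put $p=p_k(x)$ and $\ell=|x'-x|$. By symmetry, we may assume $|p_{k'}(x')|\le|p|$. We may also assume $\ell\ge r$. Let $\rho$ be the smallest element of $\mathcal D$ with $\rho\ge\ell$. Then $\rho\le\min(R,2\ell)$, so both $S_\rho(z)$ and $S_\rho(z')$ are at most $\eta|p|$. By \eqref{eq:scales} and Taylor's formula,
\[
|a_{k'}(x')-v_{k'}^\rho(x')|+|v_k^\rho(x')-a_k(x)-p\cdot(x'-x)|\le C_d\eta\ell|p| .
\]
Since $B(x',\rho)\subset B(x,2\rho)$ and $z\notin Z_0$,
\[
|v_{k'}^\rho(x')-v_k^\rho(x')|\le C_d|t_{k'}-t_k|V(z)\le4C_d\eta\ell|p| .
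\]
The cone conditions imply $|p\cdot(x'-x)|\ge\frac34\ell|p|$. Combining these estimates, we find
\[
\tfrac34\ell|p|\le|a_k(x)|+|a_{k'}(x')|+C_d\eta\ell|p|\le2Jr|p|+C_d\eta\ell|p| .
\]
The claim follows if $C_d\eta\le1/4$.
\end{proof}

From now on $\eta$ is fixed. We apply Lemma \ref{lem:sep} first at equal times and then at different times.

\begin{lemma}\label{lem:thin}
Let $Z_k=\{x:(k,x)\in Z(R,J)\}$. Then $\|\mathbf 1_{Z_k}p_k\|\lesssim(JrR)^{1/2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sep} with $k=k'$, the set $Z_k$ meets any segment of length $R$ parallel to $\mathbf e$ in a set of diameter at most $4Jr$. Fubini's theorem gives
\[
|Z_k\cap B(y,2\rho)|\lesssim Jr\rho^{d-1},\qquad y\in\R^d,\quad\rho\le2R .
\]
By Jensen's inequality and Fubini's theorem, for these $\rho$,
\[
\|\mathbf 1_{Z_k}A_\rho(k,\cdot)\|^2\le\int_\Omega\big(|\nabla v_k|+|\nabla^2v_k|\big)^2(y)\,\frac{|Z_k\cap B(y,2\rho)|}{|B(y,2\rho)|}\rmd y\lesssim\frac{Jr}\rho .
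\]
On $Z_k$ we have $|p_k|<\eta^{-1}S_{2R}$. Hence
\[
\|\mathbf 1_{Z_k}p_k\|\lesssim\sum_{\rho\in\mathcal D,\ \rho\le2R}\rho\,(Jr/\rho)^{1/2}\lesssim(JrR)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:orth}
Let $F_k\in L^2(\Omega)$ satisfy $F_k(x)=0$ for $(k,x)\notin Z(R,J)$. Then
\[
\Big\|\tau\sum_{k=0}^{n-1}e^{-it_k\Delta}\tilde\chi(rD)F_k\Big\|\lesssim J^{(d+3)/2}\Big(\frac\tau{rR}\Big)^{1/2}\max_k\|F_k\| .
\]
\end{lemma}

\begin{proof}
For both choices of $\Omega$, the operator $e^{it\Delta}\tilde\chi(rD)^2$ is the convolution over $\R^d$ with $r^{-d}\mathcal K(t/r^2,\cdot/r)$, where
\[
\mathcal K(s,y)=(2\pi)^{-d}\int_{\R^d}e^{i(y\cdot\xi-s|\xi|^2)}\tilde\chi(\xi)^2\rmd\xi .
\]
The function $\mathcal K$ is bounded. Define
\[
\mathcal C:=\{(s,y):\ y\in\Gamma(1/2),\ |s|/4\le|y|\le20|s|\}.
\]
On the support of $\tilde\chi$ we have $|s|\le|2s\xi|\le10|s|$ and $\xi\in\Gamma(1/50)$. Hence $|y-2s\xi|\gtrsim|s|+|y|$ there whenever $(s,y)\notin\mathcal C$. Repeated integration by parts gives
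\[
|\mathcal K(s,y)|\lesssim(1+|s|+|y|)^{-d-3},\qquad(s,y)\notin\mathcal C .
\]

Divide $\{0,\dots,n-1\}$ into $O(1/(rR))$ blocks $I$ such that $|t_k-t_{k'}|\le rR/20$ for $k,k'\in I$. Let $(k,x),(k',x')\in Z(R,J)$ with $k,k'\in I$, and put
\[
s=(t_k-t_{k'})/r^2,\qquad y=(x-x')/r .
\]
If $(s,y)\in\mathcal C$, then the three hypotheses of Lemma \ref{lem:sep} hold. In that case $|y|\le4J$ and $|s|\le16J$. Moreover, $|s|\ge|k-k'|$, because $r^2\le\tau$. In all cases, therefore,
\[
|\mathcal K(s,y)|\lesssim J^{d+3}(1+|s|+|y|)^{-d-3}\le J^{d+3}(1+|k-k'|)^{-2}(1+|y|)^{-d-1}.
\]
We expand the square and apply Young's inequality in $x$ and then in $k$:
\[
\Big\|\sum_{k\in I}e^{-it_k\Delta}\tilde\chi(rD)F_k\Big\|^2
\lesssim J^{d+3}\sum_{k,k'\in I}\frac{\|F_k\|\|F_{k'}\|}{(1+|k-k'|)^2}
\lesssim J^{d+3}\sum_{k\in I}\|F_k\|^2 .
\]
The lemma follows from the Cauchy--Schwarz inequality over the blocks and $n\tau\lesssim1$.
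\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
Decompose
\[
G_k=G_k^0+\sum_{R,J}G_k^{R,J}.
\]
Here $G^0$ is the restriction of $G$ to the exceptional set, and $G^{R,J}$ is its restriction to $Z(R,J)\setminus Z(R,J/2)$, with the convention $Z(R,1/2)=\emptyset$.

We have $|G_k^0|\lesssim r^2(V+A_r)(k,\cdot)$. By \eqref{eq:V}, the contribution of $G^0$ to the sum in \eqref{eq:layer} is $O(r^2)$, and $r^2\le r\sqrt\tau$. By \eqref{eq:Gbound} and Lemma \ref{lem:thin},
\begin{equation}\label{eq:piece}
\|G_k^{R,J}\|\lesssim J^{-d-4}\,r\,(JrR)^{1/2}.
\end{equation}
Lemma \ref{lem:orth} then bounds the contribution of $G^{R,J}$ by $CJ^{-(d+4)/2}r\sqrt\tau$, uniformly in $R$. The sum over $J$ converges, and there are $O(|\ln r|)$ values of $R$. This proves the second bound in \eqref{eq:layer}.

For the first bound, apply the same decomposition to the sequence that consists of the single function $v_k$. Then $V=0$, so the exceptional part has norm $O(r^2)$. Summing \eqref{eq:piece} over $J$ and over $R<1$ gives $O(r^{3/2})$.
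\end{proof}

\subsection{Accumulated truncation error}\label{sec:trunc}
Let $\chi_0$ be smooth, with $0\le\chi_0\le1$, $\chi_0(\xi)=1$ for $|\xi|\le1$, and $\chi_0(\xi)=0$ for $|\xi|\ge2$. Put $\chi(\xi)=\chi_0(\xi/2)-\chi_0(\xi)$, so that
\begin{equation}\label{eq:LP}
1-\chi_0(\xi)=\sum_{j\ge0}\chi(2^{-j}\xi).
\end{equation}
An angular partition of unity writes $\chi$ as a finite sum of smooth functions $\chi_{\mathbf e}$. Each is supported in $\{1\le|\xi|\le4\}\cap\Gamma(1/100)$, where the cone has axis $\mathbf e$. For each $\mathbf e$, we choose $\tilde\chi$ in Section \ref{sec:layer} equal to one on the support of $\chi_{\mathbf e}$. If $K$ is the inverse Fourier transform of $\chi_{\mathbf e}$, then
\[
\chi_{\mathbf e}(rD)w(x)=\int_{\R^d}K(y)w(x-ry)\rmd y .
\]
We first compute the action of this operator on a function of an affine function.

\begin{lemma}\label{lem:affine}
Let $\Theta:\R\to\R$ be continuous, and smooth away from zero. Suppose that $|\Theta(u)|\le c_0(1+u^2)$ on $\R$, and that $|\Theta^{(j)}(u)|\le c_j|u|^{2-j}$ for $|u|\ge1$ and $j\ge1$. For $\nu\in\R$ and a unit vector $\mathbf n$, the integral
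\[
\int_{\R^d}K(y)\Theta(\nu-\mathbf n\cdot y)\rmd y
\]
vanishes if $\mathbf n\notin\Gamma(1/100)$. In all cases it is bounded by $C(1+|\nu|)^{-d-4}$, where $C$ depends only on $K$ and the constants $c_j$.
\end{lemma}

\begin{proof}
Let $\kappa(u)$ be the integral of $K$ over the hyperplane $\mathbf n\cdot y=u$. The integral in question equals $\int_\R\kappa(u)\Theta(\nu-u)\rmd u$. The Fourier transform of $\kappa$ is $\beta\mapsto\chi_{\mathbf e}(\beta\mathbf n)$. Thus $\kappa=0$ if $\mathbf n\notin\Gamma(1/100)$. In general, $\kappa$ lies in a bounded subset of the Schwartz space, and all its moments vanish.

The bound for $|\nu|\le2$ is now immediate. For $|\nu|>2$, subtract from $\Theta(\nu-u)$ its Taylor polynomial of degree $d+5$ at $u=0$. The remainder is $O(|u|^{d+6}|\nu|^{-d-4})$ for $|u|\le|\nu|/2$, and $O(|u|^{d+5})$ for $|u|>|\nu|/2$. The rapid decay of $\kappa$ completes the proof.
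\end{proof}

\begin{proposition}[high frequencies]\label{prop:high}
We have
\begin{align}
\|\chi(rD)f(t)\|&\lesssim r^{3/2}, &&0<r\le1/3,\quad0\le t\le T,\label{eq:besov}\\
\Big\|\tau\sum_{k=0}^{n-1}e^{-it_k\Delta}\chi(rD)f_k\Big\|&\lesssim r\sqrt\tau\,|\ln r|, &&0<r\le\sqrt\tau,\quad1\le n\le T/\tau .\label{eq:high}
\end{align}
\end{proposition}

\begin{proof}
Let $q(u)=u\ln|u|$ for $u\in\R$. Writing $z$ in polar form, one finds
\begin{equation}\label{eq:ridge}
g(z)=\frac2\pi\int_0^{2\pi}e^{i\theta}q\big(\operatorname{Re}(e^{-i\theta}z)\big)\rmd\theta-c_*z,
\qquad c_*=\frac2\pi\int_0^{2\pi}\cos^2\theta\,\ln|\cos\theta|\rmd\theta .
\end{equation}
The linear term is harmless, since $\|\chi(rD)\psi(t)\|\lesssim r^2$. It therefore suffices to prove the bounds with $\chi$ replaced by $\chi_{\mathbf e}$ and $f_k$ replaced by $q(v_k)$, uniformly in $\theta$, where
\[
v_k=\operatorname{Re}(e^{-i\theta}\psi(t_k)).
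\]
These functions satisfy \eqref{eq:vk}. For \eqref{eq:besov} we use the single function $\operatorname{Re}(e^{-i\theta}\psi(t))$, for which we may take $\tau=r^2$.

Let $\eps=r^{2/\delta}$ and define
\[
q_\eps(u)=uL(u),\qquad L(u)=\frac12\ln\frac{u^2+\eps^2}{1+\eps^2u^2}.
\]
Direct computation gives
\[
|L(u)|\le|\ln\eps|,\qquad0\le uL'(u)\le1,\qquad|u^jL^{(j)}(u)|\le C_j\quad(j\ge1),
\]
with $C_j$ independent of $\eps$. In particular, $q_\eps$ has Lipschitz constant $O(|\ln r|)$. Since $\ln(1+x^2)\lesssim|x|^\delta$, we also have $|q(u)-q_\eps(u)|\lesssim\eps^\delta(|u|^{1-\delta}+|u|^{1+\delta})$. Hence $\|q(v_k)-q_\eps(v_k)\|\lesssim r^2$.

Next we replace $v_k$ by its affine approximation. Since $\zeta$ is even, its Fourier transform satisfies $|1-\hat\zeta(\xi)|\lesssim\min(|\xi|,|\xi|^2)$. Plancherel's theorem then gives
\begin{equation}\label{eq:affapprox}
\|v_k(\cdot-ry)-(a_k-r\,p_k\cdot y)\|\lesssim r^2(1+|y|)^2,\qquad y\in\R^d .
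\end{equation}
Define
\[
G_k(x):=\int_{\R^d}K(y)\,q_\eps\big(a_k(x)-r\,p_k(x)\cdot y\big)\rmd y .
\]
By \eqref{eq:affapprox} and Minkowski's inequality,
\begin{equation}\label{eq:rem}
\|\chi_{\mathbf e}(rD)q(v_k)-G_k\|\lesssim r^2|\ln r| .
\end{equation}

We now check \eqref{eq:Gbound}. Since $K$ annihilates affine functions, $G_k(x)=0$ if $p_k(x)=0$. Otherwise put $b=r|p_k(x)|$. For the same reason,
\[
G_k(x)=b\int_{\R^d}K(y)\,\Theta\Big(\frac{a_k(x)}b-\frac{p_k(x)}{|p_k(x)|}\cdot y\Big)\rmd y,\qquad\Theta(u):=u\big(L(bu)-L(b)\big).
\]
The bounds on $L$ give, uniformly in $b$ and $\eps$,
\[
|\Theta(u)|\le|u||\ln|u||,\qquad|\Theta'(u)|\le1+|\ln|u||,\qquad|\Theta^{(j)}(u)|\le C_j'|u|^{1-j}\quad(j\ge2).
\]
Thus Lemma \ref{lem:affine} yields \eqref{eq:Gbound}. Since $\chi_{\mathbf e}=\tilde\chi\chi_{\mathbf e}$, both assertions follow from \eqref{eq:rem} and Proposition \ref{prop:layer}.
\end{proof}

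Applying the rectangle rule to Duhamel's formula for the exact solution produces
\begin{equation}\label{eq:U}
U^n:=e^{it_n\Delta}\psi_0-i\tau\sum_{k=0}^{n-1}e^{i(t_n-t_k)\Delta}f_k,\qquad E^n:=U^n-\psi(t_n).
\end{equation}

\begin{proposition}[accumulated truncation error]\label{prop:E}
For $0\le n\le T/\tau$, we have $\|E^n\|\lesssim\tau|\ln\tau|$.
\end{proposition}

\begin{proof}
Put $\Pi=\chi_0(\sqrt\tau D)$. Then $\|(1-\Pi)v\|\lesssim\tau\|v\|_{H^2}$. Using \eqref{eq:LP}, and \eqref{eq:high} with $r=2^{-j}\sqrt\tau$, we get
\[
\|(1-\Pi)E^n\|\lesssim\tau+\sum_{j\ge0}2^{-j}\tau(|\ln\tau|+j)\lesssim\tau|\ln\tau| .
\]

For the low frequencies we compare with the quadrature of the EWI in \cite{BW}. Let $\varphi_1(z)=(e^z-1)/z$ and
\[
W^n:=e^{it_n\Delta}\psi_0-i\tau\sum_{k=0}^{n-1}e^{i(t_n-t_{k+1})\Delta}\varphi_1(i\tau\Delta)f_k .
\]
Duhamel's formula and \eqref{eq:ftime} give
\[
\|W^n-\psi(t_n)\|\le\sum_{k=0}^{n-1}\int_{t_k}^{t_{k+1}}\|f(t)-f_k\|\rmd t\lesssim\tau|\ln\tau| .
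\]
The function $\mu(z)=(e^z-\varphi_1(z))/(e^z-1)$ is holomorphic for $|z|<2\pi$. Since $\tau|\xi|^2\le4$ on the support of the symbol of $\Pi$, the operator $\mu(i\tau\Delta)\Pi$ is bounded on $L^2$, uniformly in $\tau$. We have
\[
\Pi(U^n-W^n)=-i\tau\,\mu(i\tau\Delta)\Pi\sum_{k=0}^{n-1}\big(e^{i(t_n-t_k)\Delta}-e^{i(t_n-t_{k+1})\Delta}\big)f_k .
\]
Summation by parts and \eqref{eq:ftime} yield
\[
\|\Pi(U^n-W^n)\|\lesssim\tau\Big(\|f_0\|+\|f_{n-1}\|+\sum_{k=1}^{n-1}\|f_k-f_{k-1}\|\Big)\lesssim\tau|\ln\tau| .\qedhere
\]
\end{proof}

\subsection{Proof of the $L^2$-error bound \eqref{eq:semi}}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Consider first \eqref{LT}, and put
\[
w^n:=\psin{n}-U^n=\psin{n}-\psi(t_n)-E^n .
\]
Then $w^0=0$. Since $U^{n+1}=e^{i\tau\Delta}(U^n-i\tau f_n)$,
\begin{equation}\label{eq:rec}
e^{-i\tau\Delta}w^{n+1}=\big[\Phi^\tau(\psin{n})-\Phi^\tau(\psi(t_n))-E^n\big]+\big[\Phi^\tau(\psi(t_n))-\psi(t_n)+i\tau f_n\big].
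\end{equation}
We estimate the first bracket by \eqref{eq:stab}, \eqref{eq:omega} and Lemma \ref{lem:H1}, and the second by \eqref{eq:taylorPhi}. For any $0<\eps\le1/e$, this gives
\[
\|w^{n+1}\|\le(1+2|\lambda|\tau)\|w^n\|+C\tau\big(|\ln\eps|\|E^n\|+\eps^{\delta/2}+\tau\big).
\]
By the discrete Gronwall inequality,
\begin{equation}\label{eq:gron}
\|\psin{n}-\psi(t_n)\|\lesssim|\ln\eps|\max_{k\le n}\|E^k\|+\eps^{\delta/2}+\tau .
\end{equation}
Taking $\eps=\tau^{2/\delta}$ and using Proposition \ref{prop:E}, we obtain \eqref{eq:semi}.

The three maps in \eqref{variants} equal $\Psi\circ\mathcal S^\tau\circ\Psi^{-1}$ with $\Psi=\Phi^\tau$, $\Phi^{\tau/2}$ and $e^{-i\tau\Delta/2}$, respectively. By \eqref{eq:lip}, the error after $n$ steps is bounded by a constant times
\[
\|\Psi^{-1}(\psi_0)-\psi_0\|+\|(\mathcal S^\tau)^n(\psi_0)-\psi(t_n)\|+\|\Psi(\psi(t_n))-\psi(t_n)\| .
\]
The middle term has just been estimated. The other two are $O(\tau)$, because $\Delta\psi$ and $g(\psi)$ are bounded in $L^2$.
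\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Hs}]
In this proof, constants depend only on $T,\lambda,d$. Suppose first that $\|\psi_0\|_{H^2}=1$. Applying \eqref{eq:flow} to the zero solution and to spatial translates of $\psi$, we bound $\psi$ in $H^1$, and hence $g(\psi)$ in $L^2$. Duhamel's formula then gives $\|\psi(t)-\psi_0\|\lesssim t$. Applying \eqref{eq:flow} to time translates, we get $\|\partial_t\psi\|\lesssim1$, and the equation gives $M\lesssim1$.

Multiplying $\psi_0$ by $c>0$ multiplies both $\psi(t_n)$ and $\psin{n}$ by $c\,e^{-i\lambda t_n\ln c^2}$. Theorem \ref{thm:semi} therefore proves the case $s=2$.

For $s<2$, let $\tilde\psi_0$ be the Fourier truncation of $\psi_0$ to $|\xi|\le\Lambda$, where $\Lambda=(\tau|\ln\tau|^2)^{-1/2}\ge1$. By \eqref{eq:flow}, \eqref{eq:lip} and the case $s=2$,
\[
\|\psi(t_n)-\psin{n}\|\lesssim\|\psi_0-\tilde\psi_0\|+\Lambda^{-2}\|\tilde\psi_0\|_{H^2}\lesssim\Lambda^{-s}\|\psi_0\|_{H^s}.\qedhere
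\]
\end{proof}

\subsection{Extension to power nonlinearities}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Since $d\le3$, the solution is bounded in the H\"older space $C^{1/2}(\Omega)$. Hence $f=\lambda|\psi|^{2\sigma}\psi$ is Lipschitz from $[0,T]$ to $L^2$, and \eqref{eq:taylorPhi} holds. With $q(u)=|u|^{2\sigma}u$, identity \eqref{eq:ridge} is replaced by
\[
|z|^{2\sigma}z=\Big(\int_0^{2\pi}|\cos\theta|^{2\sigma+2}\rmd\theta\Big)^{-1}\int_0^{2\pi}e^{i\theta}q\big(\operatorname{Re}(e^{-i\theta}z)\big)\rmd\theta .
\]
Define $v_k$ and $G_k$ as in the proof of Proposition \ref{prop:high}, with this $q$ in place of $q_\eps$. The H\"older bound gives $|a_k|\lesssim1$ and $b=r|p_k|\lesssim r^{1/2}$. Thus $q$ has Lipschitz constant $O(1+|y|)$ on the interval between $v_k(x-ry)$ and $a_k(x)-r\,p_k(x)\cdot y$. By \eqref{eq:affapprox},
\[
\|\chi_{\mathbf e}(rD)q(v_k)-G_k\|\lesssim r^2 .
\]
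By homogeneity, $G_k(x)$ equals $b^{1+2\sigma}$ times the integral in Lemma \ref{lem:affine} with $\Theta=q$. Since $b^{2\sigma}\lesssim r^\sigma$, the functions $r^{-\sigma}G_k$ satisfy \eqref{eq:Gbound}. Proposition \ref{prop:layer} now gives, in the ranges of \eqref{eq:besov} and \eqref{eq:high},
\begin{equation}\label{eq:powerhigh}
\|\chi(rD)f(t)\|\lesssim r^{3/2+\sigma},\qquad\Big\|\tau\sum_{k=0}^{n-1}e^{-it_k\Delta}\chi(rD)f_k\Big\|\lesssim r\sqrt\tau .
\end{equation}

Define $U^n$ and $E^n$ by \eqref{eq:U}. The proof of Proposition \ref{prop:E} now contains no logarithm, and it gives $\|E^n\|\lesssim\tau$. By the first bound in \eqref{eq:powerhigh}, $f$ and hence $U^n$ are bounded in $H^{(3+\sigma)/2}\hookrightarrow L^\infty$. Thus $\|E^n\|_{L^\infty}\lesssim1$.

It remains to replace \eqref{eq:stab}. Let $z=y+E+w$ with $|y|+|E|\lesssim1$. Then
\[
\Phi^\tau(z)-\Phi^\tau(y)-E=e^{-i\lambda\tau|z|^{2\sigma}}w+\big(e^{-i\lambda\tau|z|^{2\sigma}}-1\big)E+y\big(e^{-i\lambda\tau|z|^{2\sigma}}-e^{-i\lambda\tau|y|^{2\sigma}}\big).
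\]
Since $2\sigma\le1$, we have $|z|^{2\sigma}\lesssim1+|w|$ and $|y|\big||z|^{2\sigma}-|y|^{2\sigma}\big|\le|y|^{2\sigma}|z-y|$. The right-hand side therefore has modulus at most $(1+C\tau)|w|+C\tau|E|$. Inserting this in \eqref{eq:rec} gives $\|w^{n+1}\|\le(1+C\tau)\|w^n\|+C\tau^2$, and the theorem follows.
\end{proof}

\section{Error bounds for the full discretizations \eqref{TSFS} and \eqref{TSFP}}\label{sec:full}

\subsection{Main results}

\begin{theorem}\label{thm:full}
Let $\psi_0\in H^2(\T^d)$, $0<\tau\le1/9$ and $0<h\le1/3$. For every $d\ge1$, the spectral method \eqref{TSFS} satisfies
\begin{equation}\label{eq:FS}
\|\psi(t_n)-\psi^n\|\lesssim\tau|\ln\tau|^2+h^2|\ln h|,\qquad0\le n\le T/\tau .
\end{equation}
For $d\le3$, the pseudospectral method \eqref{TSFP} satisfies
\begin{equation}\label{eq:FP}
\|\psi(t_n)-\psip{n}\|\lesssim\tau|\ln\tau|^2+h^{3/2}|\ln h|^2,\qquad0\le n\le T/\tau .
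\end{equation}
\end{theorem}

\begin{remark}
The right-hand side of \eqref{eq:FS} is the bound obtained in \cite{BMWlog} for the EWI under a CFL condition. Here $\tau$ and $h$ are independent. On the other hand, \cite{BMWlog} allows a bounded potential, which we do not consider.
\end{remark}

\subsection{Proof of the error bound \eqref{eq:FS}}

\begin{proof}[Proof of \eqref{eq:FS} in Theorem \ref{thm:full}]
Put $U_N^n=P_NU^n$ and $E_N^n=U_N^n-\psi(t_n)$. Proposition \ref{prop:E} and the projection error estimate give
\[
\|E_N^n\|\lesssim\tau|\ln\tau|+h^2 .
\]
We have $U_N^0=\psi^0$ and $U_N^{n+1}=e^{i\tau\Delta}P_N(U_N^n-i\tau f_n)$. Hence $w^n=\psi^n-U_N^n$ satisfies \eqref{eq:rec}, with $\psi^n$ and $E_N^n$ in place of $\psin{n}$ and $E^n$, and with $P_N$ applied to the right-hand side.

The operator $P_N$ is a contraction on $L^2$ and commutes with translations. Thus Lemma \ref{lem:H1} holds for $\psi^n$, and so does \eqref{eq:gron} with $E_N^k$ in place of $E^k$. Choose $\eps=\max(\tau,h^2)^{2/\delta}$. Then $|\ln\eps|\lesssim\min(|\ln\tau|,|\ln h|)$, and \eqref{eq:FS} follows.
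\end{proof}

\subsection{Extension to the pseudospectral method \eqref{TSFP}}

\begin{lemma}\label{lem:alias}
For $d\le3$ and $0\le t\le T$, we have $\|(I_N-P_N)f(t)\|\lesssim h^{3/2}|\ln h|$.
\end{lemma}

\begin{proof}
Let $j_0$ be the smallest integer with $2^{-j_0}\le h^5$, and write
\[
f=\chi_0(hD)f+\sum_{j=0}^{j_0-1}\chi(2^{-j}hD)f+\big(1-\chi_0(2^{-j_0}hD)\big)f .
\]
The first term lies in $X_N$, so $I_N-P_N$ annihilates it.

For $r=2^{-j}h$, each residue class modulo $N\Z^d$ contains $O((h/r)^d)$ frequencies of $\chi(rD)f$. The aliasing formula, the Cauchy--Schwarz inequality and \eqref{eq:besov} give
\[
\|(I_N-P_N)\chi(rD)f\|\lesssim(h/r)^{d/2}r^{3/2}\le h^{3/2}.
\]
There are $O(|\ln h|)$ such terms.

Finally, $\psi(t)$ is bounded in $C^{1/2}$, and $g$ is $1/2$-H\"older continuous on bounded sets. Hence $f(t)$ is bounded in $C^{1/4}$. The last term therefore has supremum norm $O((2^{-j_0}h)^{1/4})=O(h^{3/2})$, which bounds its images under $I_N$ and $P_N$ in $L^2$.
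\end{proof}

\begin{proof}[Proof of \eqref{eq:FP} in Theorem \ref{thm:full}]
Define
\[
\tilde U^0=I_N\psi_0,\qquad\tilde U^{n+1}=e^{i\tau\Delta}(\tilde U^n-i\tau I_Nf_n),\qquad\tilde E^n=\tilde U^n-I_N\psi(t_n).
\]
Recall that $\|v-I_Nv\|+h\|v-I_Nv\|_{H^1}\lesssim h^2\|v\|_{H^2}$ for $d\le3$. Comparing $\tilde U^n$ with $P_NU^n$, and using Proposition \ref{prop:E} and Lemma \ref{lem:alias}, we get
\[
\|\tilde E^n\|\lesssim\tau|\ln\tau|+h^{3/2}|\ln h| .
\]
The function $w^n=\psip{n}-\tilde U^n\in X_N$ satisfies \eqref{eq:rec} at the grid points, with $\psip{n}$ and $\tilde E^n$ in place of $\psin{n}$ and $E^n$. On $X_N$, the $L^2$-norm equals the grid norm $(h^d\sum_j|v(x_j)|^2)^{1/2}$. We can therefore derive \eqref{eq:gron} in the grid norm, once we have the grid versions of \eqref{eq:taylorPhi} and of the bounds on $[\psi(t_n)]$ and $[\psip{n}]$.

The first two hold because $\psi$ is bounded. For the third, note that \eqref{TSFP} conserves the grid norm and commutes with translations by grid vectors. As in Lemma \ref{lem:H1}, the difference quotients of $\psip{n}$ are bounded in the grid norm by $C\|I_N\psi_0\|_{H^1}\lesssim1$. The discrete Sobolev inequality then bounds the grid $L^4$-norm of $\psip{n}$. This suffices, since $\delta\le1/2$.

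We conclude that
\[
\|\psip{n}-I_N\psi(t_n)\|\lesssim|\ln\eps|\max_{k\le n}\|\tilde E^k\|+\eps^{\delta/2}+\tau .
\]
The choice $\eps=\max(\tau,h^2)^{2/\delta}$ gives \eqref{eq:FP}.
\end{proof}

\section{Sharpness of the temporal order}\label{sec:sharp}
We show that the exponent of $\tau$ in Theorem \ref{thm:semi} and Corollary \ref{cor:Hs} cannot be increased on the torus. The example perturbs a constant state at a resonant frequency. Such resonances of split-step methods were studied by Weideman and Herbst \cite{WH}.

\begin{proposition}\label{prop:sharp}
Let $0<s\le2$ and $T>0$. For a positive integer $m$, put
\[
\tau=4\pi m^{-2},\qquad\psi_0(x)=1+m^{-s}e^{imx_1},\qquad n=\lfloor T/\tau\rfloor .
\]
These data are bounded in $H^s(\T^d)$. There is $c>0$ such that, for all large $m$, each of the schemes \eqref{LT} and \eqref{variants} satisfies
\[
\|\psi(t_n)-\psin{n}\|\ge c\,\tau^{s/2}.
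\]
\end{proposition}

\begin{proof}
Put $a=m^{-s}$. Consider the functions of $x_1$ with period $2\pi/m$. The operator $e^{i\tau\Delta/2}$ is the identity on this class, and $\Phi^t$ preserves the class. All four schemes therefore give
\[
\psin{n}=\Phi^{t_n}(\psi_0)=1+ae^{imx_1}-i\lambda t_na\big(e^{imx_1}+e^{-imx_1}\big)+O(a^2).
\]
In particular, the coefficient of $e^{-imx_1}$ is $-i\lambda t_na+O(a^2)$.

To describe the exact solution, set
\[
\tilde\psi=1+ae^{i\phi}-\frac{\lambda a}{2m^2}e^{-i\phi},\qquad\phi=mx_1-(m^2+\lambda)t .
\]
Since $g(1+w)=w+\overline w+O(|w|^2)$, direct substitution gives
\[
i\partial_t\tilde\psi+\Delta\tilde\psi-\lambda g(\tilde\psi)=O(am^{-2}+a^2),
\]
uniformly in $x$ and $t$. The $L^2$ energy estimate based on \eqref{eq:CH} yields $\|\psi(t)-\tilde\psi(t)\|\lesssim am^{-2}+a^2$ on $[0,T]$. Hence the coefficient of $e^{-imx_1}$ in $\psi(t_n)$ is $o(a)$. The claim follows, because $t_n\to T$ and $a=(\tau/4\pi)^{s/2}$.
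\end{proof}

\section{Conclusions}\label{sec:concl}
For $H^2$ data, the Lie--Trotter and Strang splittings for the LogSE converge in $L^2$ with order one, up to the factor $|\ln\tau|^2$. No regularization, frequency filter, CFL condition or nonresonance condition is needed. On the torus, the worst-case order for $H^s$ data is exactly $s/2$ for $0<s\le2$. For small power nonlinearities, the Lie--Trotter splitting is of first order with no logarithmic loss. The time derivative of the solution enters twice. It replaces the Laplacian of the nonlinearity at low frequencies, and it limits the speed of the zero sets at high frequencies.

We have not determined whether the logarithmic factors can be removed, or whether the spatial order $3/2$ in \eqref{eq:FP} is optimal.

\end{document}
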